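\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Phase Diagram Of $CO$ On $Ru(0001)$ Beyond 1/3 ML:\\ Exact Ground States Of A First Principles Lattice Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The ground states of a lattice gas for CO on Ru(0001), with three pair and three trio interactions taken from published density functional theory (DFT) results, are determined exactly up to 2/3 ML. Only top sites are used, the molecules may tilt, and nothing is fitted to experiment. Five ordered phases occur, at 1/3, 7/16, 1/2, 7/12 and 2/3 ML, and all persist at low temperature. The phase at 7/12 ML has the observed $(2\sqrt3\times2\sqrt3)R30^\circ$ periodicity. Starting from the interactions of upright molecules, it appears when tilting lowers the energy of a neighboring pair by more than 58 meV, less than half the DFT value. For the model with top and hollow sites we prove that no correction of the site binding energies can stabilize the $(2\sqrt3\times2\sqrt3)R30^\circ$ structure with equal site populations proposed for 1/2 ML.
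\end{abstract}
\maketitle

\section{Introduction}
A lattice gas with interactions from DFT should predict which ordered structures an adsorbate forms. For O/Ru(0001) it does \cite{stampfl}. For CO/Ru(0001), McEwen and Eichler \cite{ME} obtained a good phase diagram up to 1/3 ML with top sites, but their extension to hollow sites did not give the $(2\sqrt3\times2\sqrt3)R30^\circ$ order seen at higher coverage. They attributed this to the known errors of DFT in the relative binding energies of different sites \cite{feibelman}. In this paper we extend the low temperature phase diagram from 1/3 to 2/3 ML by an exact calculation. We show that the top site energies of Ref.~\cite{ME} already imply a $(2\sqrt3\times2\sqrt3)R30^\circ$ phase once the tilt of the molecules is kept. We also show that the hollow site model cannot be repaired through its binding energies.

We first recall what is known about the system. A $(\sqrt3\times\sqrt3)R30^\circ$ structure of on-top molecules is complete at 1/3 ML and forms islands at lower coverage \cite{pfnur}. Structures with a $(2\sqrt3\times2\sqrt3)R30^\circ$ cell have been proposed at 1/2 and 7/12 ML \cite{heier}, and one with a $(5\sqrt3\times5\sqrt3)R30^\circ$ cell at the saturation coverage of 49/75 ML \cite{braun}. The molecules in the dense layer are tilted \cite{riedl}. Scanning tunneling microscopy (STM) shows compact clusters \cite{chen,illner}, in line with the early picture of dense CO layers as $(1\times1)$ domains separated by walls \cite{biberian}.

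On the theoretical side, Payne {\it et al.} \cite{payne} described the equilibrium and kinetic data with a phenomenological multi-site lattice gas. In the later journal version of their work, McEwen and Eichler \cite{ME07} introduced a model with tilted molecules on top sites only, which removed many deficiencies of their first one. Illner {\it et al.} \cite{illner} compared 88 structures between 0.58 and 0.77 ML by DFT and found that the most stable consist of compact on-top clusters whose outer molecules lean outward. The picture of tilted clusters, including the cluster of seven molecules, is thus due to earlier work. However, neither a comparison of candidates nor a simulation can exclude a structure that was not tried or not reached. What we add is a lower bound on the energy of {\em every} configuration, together with the structures that attain it.

Section II gives the lattice gas and derives the bound. Section III solves the top site model and Section IV treats the model with hollow sites. We end with what remains unexplained.

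\section{Theoretical Methods}
\subsection{Lattice gas formalism}
Let $t_i=0,1$ be the occupation of top site $i$ on a periodic triangular lattice of $N_s$ sites, with $N=\sum_it_i$ and $\theta=N/N_s$. The grand canonical Hamiltonian is $E-\mu N$, where \cite{ME}
\begin{eqnarray}
E&=&V_1n_1+V_2n_2+V_3n_3\nonumber\\
&&+V_{lt}n_{lt}+V_{bt}n_{bt}+V_{tt}n_{tt}.\label{H}
\end{eqnarray}
Here $n_1,n_2,n_3$ count occupied first, second and third neighbor pairs. A linear ($lt$) or bent ($bt$) trio is a molecule with two first neighbors at $180^\circ$ or $120^\circ$, and a triangular trio ($tt$) consists of three mutual first neighbors. The binding energy $V_0$ and the vibrational free energy of an isolated molecule are absorbed in $\mu$. All energies are in meV.

Table \ref{tab:V} lists the three DFT sets of Ref.~\cite{ME}. Set A is for rigid upright molecules and set B is fully relaxed. Set C differs from B only in that the two molecules of a first neighbor pair were not allowed to move laterally.

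Lateral relaxation is known to matter in dense CO layers \cite{persson} and to affect trio interactions \cite{stasevich}. In its simplest form it can be included exactly. Give molecule $i$ a lateral displacement $\bm\xi_i$ with stiffness $K$, and let each occupied first neighbor push it with a force $F$. This adds $t_i(K\xi_i^2/2+F\bm\xi_i\cdot\bm f_i)$, where $\bm f_i=\sum_{\bm e}\bm e\,t_{i+\bm e}$ and $\bm e$ runs over the six unit vectors to the neighbors. Completing the square leaves the oscillator unchanged, and adds to $E$ at any temperature
\begin{equation}
-g\sum_it_i|\bm f_i|^2=g\,(-2n_1+2n_{lt}+n_{bt}-3n_{tt}),\label{tilt}
\end{equation}
with $g=F^2/2K$. An isolated pair gains $2g$, so the values of $V_1$ in B and C give $g=63$. Indeed B equals C plus Eq.~(\ref{tilt}) to within 1 meV in every entry. (This is expected, since the pair is the only fitted structure with $\bm f_i\ne0$ at a molecule. It is not an independent test of the force law.)

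We denote set A plus Eq.~(\ref{tilt}) by A$_g$. Unlike B, it has the attractive $V_2$ needed for islands below 1/3 ML. We shall solve both B and A$_g$.

\begin{table}
\caption{Top site interactions (meV). Sets A, B and C are from Table I of Ref.~\cite{ME}.}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
Set&$V_1$&$V_2$&$V_3$&$V_{lt}$&$V_{bt}$&$V_{tt}$\\\hline
A&230&$-10$&0&0&10&$-48$\\
B&137&2&22&104&66&$-231$\\
C&263&2&22&$-21$&4&$-42$\\
A$_g$&$230-2g$&$-10$&0&$2g$&$10+g$&$-48-3g$\\\hline
\end{tabular}
\label{tab:V}
\end{table}

\subsection{Counting inequalities}
We use geometrical inequalities in the manner of Kanamori \cite{kanamori}. Methods of this kind have been applied on the triangular lattice to pair interactions up to third neighbors \cite{brandt}, and to two pair interactions with a triangular trio \cite{dublenych}. As in the latter work, our basic unit is a site with its six neighbors. We supplement it with two inequalities that reach beyond this unit.

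Call the occupation pattern of the six neighbors the {\em ring} of a site. Up to symmetry there are 13 rings $p$, listed in Table \ref{tab:rings}. Let $N_p$ and $M_p$ be the numbers of molecules and of vacancies with ring $p$. A bond between a molecule and a neighboring vacancy has {\em type} $\nu=0,1,2$ if $\nu$ of their two common neighbors are occupied. Every configuration satisfies
\begin{eqnarray}
X&\equiv&6N_0-N_{2a}+N_{2b}+N_{3a}+\tfrac12M_1\nonumber\\
&&+M_{2b}+M_{2c}+2M_{3b}+\tfrac72M_{4b}\ \ge0,\label{X}\\
Y&\equiv&N_{2a}+N_{3b}+2N_{4c}+N_5+6N_6\nonumber\\
&&-N_{3a}-N_{4b}\ \ge0.\label{Y}
\end{eqnarray}

To prove Eq.~(\ref{X}), consider a bond of type 0. In the ring of its molecule, the vacancy is the middle one of three consecutive empty sites. Call each of the two sides of the bond {\em closed} if the next ring site on that side is occupied. Give the bond a charge $-1/2$ if exactly one side is closed, and $+1$ otherwise. Molecules with rings $0,1,2a,2b,3a$ then carry $6,0,-1,1,1$, and the others have no such bonds. The total charge is therefore the sum of the first four terms of $X$.

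Now place the charges on the vacancies instead. A vacancy $v$ with ring $3c$ has three bonds of type 0, and its charge is negative only if all three carry $-1/2$. In that case three of the six sides are closed. The six sides meet in pairs at the three empty neighbors of $v$, so at one of these, $w$, exactly one side is closed. The ring of $w$ then contains the sequence $11010$, in one direction or the other, with $v$ in the middle. Hence $w$ has ring $3b$ or $4b$. Let every $3c$ vacancy take $3/2$ from each such neighbor, which makes its charge nonnegative. A $3b$ vacancy pays at most once and a $4b$ vacancy at most twice, since these are the numbers of single-site gaps in their rings.

Vacancies with rings $1,2b,2c,3b,4b$ have $1,2,2,1,1$ bonds of type 0, so they are left with at least $-\frac12,-1,-1,-2,-\frac72$. The remaining vacancies are uncharged. The last five terms of $X$ make up these deficits, which proves Eq.~(\ref{X}).

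To prove Eq.~(\ref{Y}), call a maximal string of consecutive molecules in the ring of a molecule a {\em run}. There are $N_{3a}+N_{4b}$ runs of length three and $N_{2a}+N_{3b}+2N_{4c}$ of length two. Let $U,R,U'$ be a run of length three around the molecule $Q$. Let $W$ be the common neighbor of $R$ and $U$ other than $Q$, and define $W'$ likewise. If $W$ is empty, then $Q,R$ is a run of length two around $U$, and similarly for $W'$ and $U'$.

Let the run around $Q$ pay one unit. If exactly one of $W,W'$ is empty, the unit goes to the corresponding run of length two. If both are empty it is split equally. If neither is empty it goes to $R$, whose ring then contains five consecutive molecules centered on $Q$. A molecule with ring 5 thus receives at most one unit, and one with ring 6 at most six. A run $Q,R$ of length two can be paid only from $Q$ and from $R$. If both pay, then $U,Q,U'$ is a run around $R$, so $W$ and $W'$ are empty and $Q$ pays $1/2$; by symmetry so does $R$. Such a run therefore receives at most one unit, which proves Eq.~(\ref{Y}).

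These proofs exhibit $X$ and $Y$ as sums of nonnegative terms of finite range. For $X$ these are the final charges, and for $Y$ the amounts by which the recipients fall short of their maxima.

\begin{table*}
\caption{The 13 rings. A ring has $k$ molecules, which form $h_1,h_2,h_3$ first, second and third neighbor pairs. The center has $m_\nu$ bonds of type $\nu$ if it is occupied and $m'_\nu$ if it is empty. The energies $\epsilon_p$ (meV) and the vacancy residuals $\rho_p$ follow from Eqs.~(\ref{eps}), (\ref{rho}) and (\ref{x}).}
\begin{tabular}{|c|c|c|c|c|c|c|c|l|}\hline
$p$&ring&$k$&$h_1,h_2,h_3$&$m_0,m_1,m_2$&$m'_0,m'_1,m'_2$&$\epsilon_p$ (A$_g$)&$\epsilon_p$ (B)&$\rho_p$\\\hline
0&000000&0&0,0,0&6,0,0&0,0,0&0&0&$P$\\
1&100000&1&0,0,0&3,2,0&1,0,0&$115-g$&68.5&$\rho_{3b}+P/2+3\lambda/2$\\
$2a$&110000&2&1,0,0&2,2,0&0,2,0&$214-3g$&60&$P/2-V_2/2-V_3$\\
$2b$&101000&2&0,1,0&1,2,1&2,0,0&$235-g$&204&$\rho_{3b}+P/6+\lambda$\\
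$2c$&100100&2&0,0,1&0,4,0&2,0,0&230&263&$2\rho_{3b}+V_3+3\lambda$\\
$3a$&111000&3&2,1,0&1,2,0&0,2,1&$318-4g$&118.5&$P/2-V_3-x_2$\\
$3b$&110100&3&1,1,1&0,2,1&1,2,0&$334-g$&321.5&$P/6-V_2/2-2\lambda$\\
$3c$&101010&3&0,3,0&0,0,3&3,0,0&360&406.5&0\\
$4a$&111100&4&3,2,1&0,2,0&0,2,2&$422-3g$&303&$\rho_{3b}+2\rho_{4b}+9\lambda$\\
$4b$&111010&4&2,3,1&0,0,2&1,2,1&$443-g$&447&$P/6+V_2/2-x_2-7\lambda/2$\\
$4c$&110110&4&2,2,2&0,0,2&0,4,0&438&506&0\\
5&111110&5&4,4,2&0,0,1&0,2,3&$531-g$&554.5&$3\rho_{4b}+V_3+21\lambda/2$\\
6&111111&6&6,6,3&0,0,0&0,0,6&624&729&$6\rho_{4b}+3V_3+21\lambda$\\\hline
\end{tabular}
\label{tab:rings}
\end{table*}

\subsection{Lower bound on the energy}
A second neighbor pair lies in two rings and a third neighbor pair in one. Hence $E$ is a sum over sites, in which a vacancy contributes $V_2h_2/2+V_3h_3$ and a molecule contributes
\begin{equation}
\epsilon_p=\tfrac12V_1k+\tfrac13V_{tt}h_1+(V_{bt}+\tfrac12V_2)h_2+(V_{lt}+V_3)h_3.\label{eps}
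\end{equation}
The sum is unchanged if an energy $x_\nu$ is moved from the vacancy to the molecule across each bond of type $\nu$. For arbitrary numbers $P,x_\nu,\lambda,\kappa$ we thus have the identity
\begin{equation}
E-\mu N+PN_s=\sum_p(r_pN_p+\rho_pM_p)+\lambda X+\kappa Y,\label{id}
\end{equation}
with the residuals
\begin{eqnarray}
r_p&=&P-\mu+\epsilon_p+\sum_\nu m_\nu x_\nu-\lambda\alpha_p-\kappa\beta_p,\label{r}\\
\rho_p&=&P+\tfrac12V_2h_2+V_3h_3-\sum_\nu m'_\nu x_\nu-\lambda\alpha'_p.\label{rho}
\end{eqnarray}
Here $\alpha_p$ and $\alpha'_p$ are the coefficients of $N_p$ and $M_p$ in $X$, and $\beta_p$ is that of $N_p$ in $Y$. We always choose
\begin{equation}
x_0=\tfrac13P+\tfrac12V_2,\qquad x_1=\tfrac14(P+V_2+2V_3),\label{x}
\end{equation}
so that $\rho_{3c}=\rho_{4c}=0$. For $P,\lambda,V_3\ge0$, Table \ref{tab:rings} shows that the only vacancy residuals whose sign needs checking are $\rho_{2a},\rho_{3a},\rho_{3b},\rho_{4b}$.

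If $\lambda$, $\kappa$ and all residuals are nonnegative, then $E-\mu N\ge-PN_s$ for every configuration, whatever its unit cell. If some structure attains this bound, the ground states are exactly the configurations in which every local term on the right of Eq.~(\ref{id}) vanishes.

\section{Modeling with on-top sites up to 2/3 ML}
\subsection{Ground states}
Table \ref{tab:S} defines five structures, $S_1$ to $S_5$. Let $\mu_n$, $n=1,\dots,4$, be the chemical potential at which $S_n$ and $S_{n+1}$ have the same $E-\mu N$ per site. Together with a starting value $\mu_0$, these are
\begin{equation}
\begin{array}{c|cc}
&{\rm A}_g&{\rm B}\\\hline
\mu_0&-30&150\\
\mu_1&794.4-10.8g&290.4\\
\mu_2&864-10g&394\\
\mu_3&951-3g&901.5\\
\mu_4&864&1024
\end{array}\label{mu}
\end{equation}
For B the value $\mu_0$ is simply where our analysis begins, and we make no statement about B below 1/3 ML. Our main result is the following.

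{\em For set B, and for A$_g$ with $29<g\le63$, the structure $S_n$ is the only ground state, up to lattice symmetries, for $\mu_{n-1}<\mu<\mu_n$, $n=1,\dots,4$. The structure $S_5$ is the only one in an interval just above $\mu_4$. For A$_g$ the surface is empty below $\mu_0$. For $g<29$, $S_4$ is not a ground state of A$_g$ at any $\mu$.}

It follows that the minimum energy per site at any coverage between 1/3 and 2/3 ML is the linear interpolation between consecutive entries of Table \ref{tab:S}. No other structure has an interval of stability in this range.

The last statement is the easiest. Since 7/12 is the mean of 1/2 and 2/3, $S_4$ can be a ground state only if it does not lie above an equal mixture of $S_3$ and $S_5$. For any interactions this requires that
\begin{equation}
\mu_4-\mu_3=-\tfrac12V_1-3V_2+4V_3+2V_{lt}-5V_{bt}-V_{tt}\label{window}
\end{equation}
be nonnegative. The value is $-87$ for A and $-69.5$ for C, so both sets without tilt fail. It is $3g-87$ for A$_g$ and $122.5$ for B. The main result shows that this necessary condition gives the exact threshold, $2g=58$ meV, to be compared with the DFT value of 126 meV.

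\begin{table*}
\caption{The ground states. Coordinates refer to two substrate lattice vectors at $60^\circ$, and $E$ is the energy per cell in meV. Every vacancy has ring $3c$ or $4c$.}
\footnotesize
\begin{tabular}{|c|c|l|l|l|l|c|c|c|}\hline
&$\theta$&structure&cell vectors&molecules&rings&$n_1,n_2,n_3,n_{lt},n_{bt},n_{tt}$&$E$ (A$_g$)&$E$ (B)\\\hline
$S_1$&1/3&$(\sqrt3\times\sqrt3)R30^\circ$&$(1,1),(2,-1)$&$(0,0)$&one 0&0,3,0,0,0,0&$-30$&6\\\hline
$S_2$&7/16&$p(4\times4)$, monomer&$(4,0),(0,4)$&$(0,0),\pm(1,1)$,&one 0,&6,12,6,0,0,2&$1164-18g$&516\\
&&and two trimers&&$\pm(2,1),\pm(1,2)$&six $2a$&&&\\\hline
$S_3$&1/2&$c(4\times2\sqrt3)$rect,&$(3,-1),(-1,3)$&$(0,0),(1,0)$,&two $2a$,&5,6,4,0,2,2&$1014-14g$&455\\
&&rhombus&&$(0,1),(1,1)$&two $3a$&&&\\\hline
$S_4$&7/12&$(2\sqrt3\times2\sqrt3)R30^\circ$,&$(2,2),(4,-2)$&$(0,0)$ and its&six $3a$,&12,12,9,3,12,6&$2472-24g$&1584\\
&&heptamer&&six neighbors&one 6&&&\\\hline
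$S_5$&2/3&$(1\times3)$, double row&$(1,0),(0,3)$&$(0,0),(0,1)$&two $4a$&4,3,4,2,4,2&$834-6g$&652\\\hline
\end{tabular}
\label{tab:S}
\end{table*}

\begin{table*}
\caption{Parameters for Eq.~(\ref{id}) at $\mu=\mu_n$, and the residuals obtained by substituting them in Eq.~(\ref{r}) and Table \ref{tab:rings} (meV). The parameters and all zeros are exact. Positive residuals are rounded down.}
\footnotesize
\begin{tabular}{|c|c|cccc|ccccccccccccc|cccc|}\hline
Set&$n$&$P$&$x_2$&$\lambda$&$\kappa$&$r_0$&$r_1$&$r_{2a}$&$r_{2b}$&$r_{2c}$&$r_{3a}$&$r_{3b}$&$r_{3c}$&$r_{4a}$&$r_{4b}$&$r_{4c}$&$r_5$&$r_6$&$\rho_{2a}$&$\rho_{3a}$&$\rho_{3b}$&$\rho_{4b}$\\\hline
A$_{29}$&0&0&$-10$&0&0&0&96&142&216&250&222&320&360&360&424&448&522&654&5&10&5&5\\
&1&170.4&0&0&0&0&10&0&27&79&23&74&49&104&103&127&191&313&90&85&33&23\\
&2&211&10&29/6&0&0&19&0&14&68&0&52&27&72&71&95&149&261&110&95&30&3\\
&3,4&356&163/3&0&58/3&174&92&0&39&68&0&5&15&0&34&0&29&0&183&123&64&0\\\hline
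A$_{63}$&0&0&$-10$&0&0&0&62&40&182&250&86&286&360&258&390&448&488&654&5&10&5&5\\
&1&48&0&0&0&0&38&0&136&202&30&224&294&186&314&372&402&558&29&24&13&3\\
&2&100.5&$-15$&25/4&0&0&49&0&91&187&0&167&181&144&216&274&319&490&55&65&9&4\\
&3&364.5&40&0&151/4&301&181&0&108&187&0&53&82&12&100&45&72&0&187&142&65&15\\
&4&424&40&0&92/3&378&228&34&115&204&0&47&40&0&50&16&37&0&217&172&75&25\\\hline
B&0&48&0&0&0&0&64&39&166&255&80&266&304&248&345&404&452&627&1&2&7&9\\
&1&94.8&0&0&0&0&41&0&111&208&25&196&210&177&251&310&358&533&24&25&14&16\\
&2&140.125&0&259/48&0&0&50&0&85&195&0&160&152&142&193&252&300&475&47&48&11&5\\
&3&393.875&60&0&1771/48&286&177&0&108&195&0&56&78&15&96&44&69&0&173&114&64&6\\
&4&1396/3&60&0&511/18&378&233&40&117&215&0&50&27&0&36&10&27&0&209&150&76&18\\\hline
\end{tabular}
\label{tab:res}
\end{table*}

To show that the $S_n$ are ground states we use Table \ref{tab:res}, in which $\lambda$, $\kappa$ and all residuals are nonnegative. The residuals are linear in the interactions, $\mu$, $P$, $x_2$, $\lambda$ and $\kappa$ jointly. Interpolating between the rows for A$_{29}$ and A$_{63}$ therefore gives a valid row at each $\mu_n$ for every intermediate $g$. For $g>29$ its zeros are those of A$_{63}$, which are also those of B. Interpolating in turn between rows $n-1$ and $n$ covers all $\mu$ between $\mu_{n-1}$ and $\mu_n$. In each open interval a configuration attains the bound if and only if all its vacancies have ring $3c$ or $4c$ and it satisfies
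\begin{equation}
\begin{array}{c|c|c}
\text{interval}&\text{rings of molecules}&\text{condition}\\\hline
(\mu_0,\mu_1)&0&\text{none}\\
(\mu_1,\mu_2)&0,\ 2a&X=0\\
(\mu_2,\mu_3)&2a,\ 3a&X=Y=0\\
(\mu_3,\mu_4)&3a,\ 6&Y=0
\end{array}\label{rules}
\end{equation}
By Table \ref{tab:S}, the structures $S_1,\dots,S_4$ meet these requirements in that order.

For $\mu=\mu_4+\delta$ we start from row 4, raise $P$ by $2\delta/3$ and lower $\kappa$ by $\delta/9$. This gives $r_{4a}=0$, $r_{3a}=\delta/9$ and $r_6=\delta/3$, and the positive entries stay positive for small $\delta>0$. Only ring $4a$ is then allowed for molecules, and $S_5$ attains the bound. For A$_g$ below $\mu_0$, row 0 gives $E-\mu N\ge(\mu_0-\mu)N$, so the surface is empty.

\subsection{Uniqueness}
Suppose that all vacancies have ring $3c$ or $4c$, and join neighboring vacancies by segments. They form straight walls ($4c$) which meet in threes at $120^\circ$ ($3c$). The walls cut the plane into convex tiles whose interior sites are all occupied. Each junction is a corner of all three of its tiles, so the tiles meet side to side.

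A side of length three or more contains two adjacent $4c$ vacancies. A molecule next to both has two opposite occupied neighbors and an incomplete ring. None of the rings $0,2a,3a,6$ has this property. Under Eq.~(\ref{rules}) all sides thus have length 1 or 2. The full layer, which has no walls, violates $Y=0$, and any other unbounded tile has an infinite side. Every tile is therefore an equiangular hexagon, whose sides obey $\ell_1-\ell_4=\ell_3-\ell_6=\ell_5-\ell_2$. The solutions are $(111111)$, $(211211)$, $(212121)$, $(221221)$ and $(222222)$. They enclose a monomer, a dimer, a triangular trimer, a rhombus and a heptamer. The dimer has ring 1 and is never allowed.

\begin{itemize}
\item Between $\mu_0$ and $\mu_1$ only monomers occur. Their regular hexagons tile the plane in one way, which is $S_1$.

\item Between $\mu_1$ and $\mu_2$ monomers and trimers occur, and $X=0$ excludes $S_1$, so there is a trimer. Across each of its long sides lies another trimer. At either end of a shared long side the third tile has two consecutive short sides and is a monomer. A trimer thus fixes all its neighbors, and repeating the argument gives $S_2$.

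\item Between $\mu_2$ and $\mu_3$ the rings allow trimers and rhombi. The runs of a trimer receive nothing in the proof of Eq.~(\ref{Y}), so $Y=0$ leaves only rhombi. Crossing short sides leads from each tile along an infinite straight chain of its translates. Two chains of different direction would cross and share a tile, which is impossible. All tiles are therefore translates of each other, which gives $S_3$.

\item Between $\mu_3$ and $\mu_4$ only heptamers occur. Their regular hexagons give $S_4$.

\item Just above $\mu_4$ all molecules have ring $4a$. There are no bonds of type 0 and hence no junctions. The walls are parallel and enclose double rows, which is $S_5$.
\end{itemize}
This completes the proof of the main result.

At three of the transitions the ground states are also finite in number. At $\mu_0$ for A$_g$, all molecules have ring 0 and vacancies have ring 0 or $3c$ (ring $4c$ needs adjacent molecules). One molecule then forces its six second neighbors, so the layer is empty or $S_1$. At $\mu_1$ the tiles are monomers and trimers, so the layer is $S_1$ or $S_2$. At $\mu_4$ the allowed rings are $3a$, $4a$ and 6, and $Y=0$. Every run of length three then pays a ring 6 and every ring 6 is paid six times, so all $3a$ and 6 molecules belong to heptamers. Among these rings only $3a$ has a bond of type 0, so all three tiles at a junction are heptamers. The layer is $S_4$ if there is a junction and $S_5$ otherwise.

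We do not classify the degenerate states at $\mu_2$ and $\mu_3$. At $\mu_3$ the argument above leaves only rhombi and heptamers, so heptamers appear as soon as the coverage exceeds 1/2 ML.

\subsection{Low temperature phases and desorption}
We use two standard theorems. First, a translation invariant sum of nonnegative finite range terms satisfies the Peierls condition if the set of configurations on which all terms vanish is finite and nonempty \cite{HS}. Second, Pirogov-Sinai theory \cite{PS} applies under this condition in two dimensions. If the ground states are all related by symmetry, each gives a distinct ordered Gibbs state at sufficiently low $T$. If they form two symmetry classes of different coverage, the classes coexist along a line in the $\mu$-$T$ plane that starts at the given $\mu$.

Equation (\ref{id}) and Section III B verify the hypotheses. All five structures therefore persist as phases with long range order at low temperature. The transitions $S_1$-$S_2$ and $S_4$-$S_5$ are of first order there. For A$_g$ so is the transition from the dilute gas to $S_1$, as found for set A by Monte Carlo methods \cite{ME}. The single set A$_{63}$ thus gives both the $(\sqrt3\times\sqrt3)R30^\circ$ islands and the $(2\sqrt3\times2\sqrt3)R30^\circ$ phase.

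In quasi-equilibrium the desorption rate is proportional to the sticking coefficient and to $\exp[-(V_0-\mu(\theta,T))/k_BT]$ \cite{kreuzer}. The configurational free energy per site is convex in $\theta$ and lies within $k_BT\ln2$ of the ground state energy. Its slope $\mu(\theta,T)$ therefore tends to $\mu_n$ as $T\to0$ for every coverage strictly between those of $S_n$ and $S_{n+1}$. In this limit the desorption energy is a staircase with the values $V_0-\mu_n$ of Eq.~(\ref{mu}).

\subsection{The saturated layer}
Near 2/3 ML the model gives double rows, whereas STM shows compact clusters of varying size \cite{illner}. We now show that refitting the interactions cannot stabilize a layer of larger hexagonal clusters separated by single empty rows.

Consider any periodic tiling of the above kind by $C$ hexagons with all sides at least 2. An example is the $(5\sqrt3\times5\sqrt3)R30^\circ$ cell with one tile $(333333)$ and three tiles $(322322)$, which holds $19+3\times10=49$ molecules on 75 sites. Its molecules have rings $3a$, $4a$ and 6, with $N_{3a}=6C$ and $N_6\ge C$. Counting bonds of types 0 and 1 gives
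\begin{equation}
M_{3c}=2C,\qquad M_{4c}=3C+\tfrac12N_{4a}.
\end{equation}
All these counts equal those of $C$ cells of $S_4$, together with $N_{4a}/2$ cells of $S_5$ and $N_6-C$ sites of the full layer. The tiling has the same energy and coverage as this mixture. The degeneracy is related to the breathing of honeycomb wall networks noted by Villain \cite{villain}.

If any cluster is larger than a heptamer, then $N_{4a}>0$. The tiling can then be a ground state only where $S_4$ and $S_5$ both are, that is, at no more than one value of $\mu$. This holds for arbitrary many-body interactions that have the symmetry of the triangular lattice and fit within a site and its ring.

\section{Modeling with on-top, hcp and fcc sites}
We finally return to the three-site model of Ref.~\cite{ME}, whose pair interactions are given in Table \ref{tab:three}. That work ascribed the absence of the 1/2 ML structure to the unequal binding energies of hcp and fcc sites. In fact, {\em no $(2\sqrt3\times2\sqrt3)R30^\circ$ structure with two top, two hcp and two fcc molecules per cell is a ground state of this model, whatever the three binding energies.} We show that every such structure has an interaction energy of at least 200 meV per cell, and then give a mixture with the same site populations and lower energy.

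\begin{table}
\caption{Pair interactions (meV) of the three-site model, from Table III of Ref.~\cite{ME}. The squared distance $D^2$ is in units of the squared top-hollow distance.}
\begin{tabular}{|c|ccc||c|ccc|}\hline
$D^2$&3&9&12&$D^2$&1&4&7\\\hline
top&220&$-10$&1&top-hcp&$\infty$&49&$-17$\\
hcp&240&$-1$&$-8$&top-fcc&$\infty$&46&$-14$\\
fcc&225&$-1$&4&hcp-fcc&$\infty$&44&4\\\hline
\end{tabular}
\label{tab:three}
\end{table}

All sites together form the triangular lattice $\mathbb Z[\omega]$ with $\omega=e^{2\pi i/3}$, and the superlattice is $6\mathbb Z[\omega]$. A site $z$ of the cell is fixed by $u=z\bmod2\in\{0,1,\omega,\omega^2\}$ and by $z\equiv\tau+(\omega-1)s\pmod3$. Here $\tau$ and $s$ are integers modulo 3, and $\tau$ is the site type.

For two unlike molecules, ordered so that $\tau'=\tau+1$, put $j=s'-s$. Their separation is $\omega^j$ modulo 3. Modulo 6 it is therefore $\omega^j$ times one of $1$, $-2$, $1+3\omega$, $1+3\omega^2$, with $D^2=1,4,7,7$, and all other images are out of range. Hence $u+u'=\omega^j$ is forbidden, $u=u'$ gives $D^2=4$, and the other two cases give $D^2=7$. We call $u=u'$ a {\em contact}.

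The two molecules of one type form a pair of one of three kinds:
\begin{enumerate}
\item Both $s$ and $u$ differ. There is one bond with $D^2=3$, of energy $220,240,225$ for top, hcp, fcc.
\item They share $s$. There are two bonds with $D^2=9$, of total energy $-20,-2,-2$.
\item They share $u$. There are three bonds with $D^2=12$, of total energy $3,-24,12$.
\end{enumerate}
The trios of the model involve three like molecules joined by first neighbor bonds, and cannot occur. Let $E_{\rm like}$ be the sum of the three pair energies and $c_{th},c_{tf},c_{hf}$ the numbers of contacts. The twelve unlike pairs then give
\begin{equation}
E=E_{\rm like}-108+66c_{th}+60c_{tf}+40c_{hf}.
\end{equation}

For a pair of kind 2, let $\omega^d$ be the sum of its two values of $u$. An unlike molecule in contact with it has $u+u'\in\{0,\omega^d\}$, while for one not in contact $u+u'$ takes the other two values. The exclusion rule thus says that there is a contact if and only if $j\ne d$. Consequently a pair of kind 2 has at least one contact with a pair of kind 1, and two with a pair of kind 3. Two pairs of kind 3 have four contacts, since $j$ takes all three values between them.

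Two pairs of kind 2 have a single $j$, hence zero or two contacts. Their sets of $u$ are accordingly complementary or equal, and they have the same $d$. Add a molecule of the third type. The three values of $j$ around the cycle of types sum to zero, so they are all equal or all different. If the sets were complementary, exactly two of the three would equal $d$, which is impossible. So the two pairs have two contacts. If the third molecule is in contact with them, no $j$ equals $d$, so all three are equal and its $s$ is fixed. The third pair therefore cannot be of kind 3.

The following cases remain.
\begin{itemize}
\item All pairs are of kind 2. Then $E=-24-108+332=200$.
\item None is of kind 1 and at least two are of kind 3. Then $E\ge-46-108+332+80=258$.
\item Only the fcc pair is of kind 1. Then $c_{th}\ge2$ and $E\ge225-44-108+132=205$.
\item Only the hcp pair is of kind 1. Then $c_{tf}\ge2$ and $E\ge240-22-108+120=230$.
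\item Only the top pair is of kind 1. Either $c_{hf}=4$, or $c_{hf}=2$ and the top pair has a contact. Then $E\ge220-26-108+140=226$.
\item At least two pairs are of kind 1. Then $E\ge445-24-108=313$.
\end{itemize}
Thus $E\ge200$ per six molecules.

Now occupy the sublattice $(3+\omega)\mathbb Z[\omega]$. This is a $(\sqrt7\times\sqrt7)R19.1^\circ$ structure at 3/7 ML with energy $-17-14+4=-27$ per molecule. Occupying $2\mathbb Z[\omega]$ gives a $p(2\times2)$ structure at 3/4 ML with energy $49+46+44+1-8+4=136$ per molecule. Both populate the three site types equally. Large domains with two thirds of the molecules in the first structure and one third in the second have coverage 1/2 ML and energy $4(-27)+2(136)=164$ per six molecules. The binding energies cancel in the comparison, so every proposed structure lies at least 36 meV per cell above this mixture.

\section{Conclusions}
The ground states of the first principles top site lattice gas for CO/Ru(0001) were obtained exactly up to 2/3 ML and shown to give ordered phases at low temperature. They include a $(2\sqrt3\times2\sqrt3)R30^\circ$ phase of heptamers at 7/12 ML, which needs neither hollow sites nor adjusted parameters. It is present for both interaction sets that allow the molecules to tilt and absent for both that do not. The 1/2 ML structure with equal site populations is excluded by the lateral interactions of the three-site model, so better site binding energies alone would not produce it.

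These statements are exact for the stated Hamiltonians and inherit the errors of the DFT input, which Eq.~(\ref{window}) amplifies several times. The phases at 7/16 and 1/2 ML are predictions of the model for which we know of no observation, and the latter does not have the cell proposed at that coverage \cite{heier}. We have not determined transition temperatures or desorption spectra. The saturated layer is not reproduced, and Section III D shows that stabilizing a tiling by larger hexagonal clusters requires interactions that extend beyond a site and its six neighbors.

\end{document}
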